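\documentclass{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\LCM}{LCM}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Distinct multiples of the first $n$ integers]{An asymptotic formula in the Erd\H{o}s--Pomerance problem on distinct multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(n)$ be the least integer such that $(n,f(n)]$ contains distinct integers $a_{1},\ldots,a_{n}$ with $k\mid a_{k}$ for every $k$. We prove that $f(n)\sim\frac{\sqrt{2}}{e}\,n\sqrt{\log n}$, which solves a problem of Erd\H{o}s and Pomerance. The lower bound comes from the least common multiple of a random set of prime powers, the upper bound from an explicit fractional matching. We also obtain an asymptotic formula when every $k$ needs a fixed number of multiples and the interval starts at any $m\ge n$ with $m=o(n\log n)$.
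\end{abstract}

\maketitle

\section{Introduction and main results}

Write $[n]=\{1,\ldots,n\}$. We wish to assign to each $k\in[n]$ a multiple $a_{k}>n$ of $k$ so that no integer is used twice. Let $f(n)$ be the smallest possible value of $\max_{k}a_{k}$. In 1980, Erd\H{o}s and Pomerance \cite{ErdosPomerance:80} obtained the bounds
\begin{equation}\label{eq:EP}
\left(\frac{2}{\sqrt{e}}+o(1)\right)n\sqrt{\frac{\log n}{\log\log n}}\ \le\ f(n)\ \le\ (1.7398\ldots+o(1))\,n\sqrt{\log n}.
\end{equation}
Erd\H{o}s \cite{Erdos:92} later offered a prize for an asymptotic formula, and the question is Problem 710 in the collection \cite{Bloom}. We know of no improvement of either side of \eqref{eq:EP}, which leaves even the order of magnitude of $f(n)$ undetermined. A companion problem asks how long the interval must be for the least favourable left endpoint. It has seen recent progress, see van Doorn \cite{vanDoorn:26}, and is not treated here.

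In this article we find the asymptotic formula. The approach has some resemblance to the work of Alsmeyer, Kabluchko and Marynych \cite{AKM:19} on the least common multiple of a random set of integers. They expand its logarithm as a sum over primes and show that the small primes can be neglected. What remains is a sum of independent variables, whose moments they compute by grouping the primes into intervals and applying the prime number theorem. We analyse a different random least common multiple to bound $f(n)$ from below. For the upper bound we apply a similar expansion and grouping to the individual integers $k\le n$.

\subsection{The asymptotic formula}
Our main result reads as follows.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, as $n\to\infty$,
$$ f(n)\ =\ \frac{\sqrt{2}}{e}\,n\sqrt{\log n}\,\left(1+O\left(e^{-c\sqrt{\log\log n}}\right)\right). $$
\end{theorem}

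Thus the lower bound in \eqref{eq:EP} is too small by a factor of order $\sqrt{\log\log n}$, and the constant in the upper bound can be replaced by $\sqrt{2}/e=0.5202\ldots$

\subsection{Other intervals and several multiples}
For $h,m,n\in\N$, let $F_{h}(n,m)$ be the least integer such that $(m,F_{h}(n,m)]$ contains $hn$ distinct integers $a_{k,i}$, $k\in[n]$, $i\in[h]$, with $k\mid a_{k,i}$. Then $f(n)=F_{1}(n,n)$. Put
$$ M_{h}(n,m)\ :=\ m^{1/(h+1)}\left(\frac{(h+1)\,n\log n}{e^{2}}\right)^{h/(h+1)}. $$
From now on $h$ is fixed, implied constants may depend on $h$ only, and $c$ denotes a small positive absolute constant.

\begin{theorem}\label{thm:lower}
As $n\to\infty$, uniformly for $n\le m\le n\log n$,
$$ \frac{F_{h}(n,m)}{M_{h}(n,m)}\ \ge\ 1-O\left(e^{-c\sqrt{\log\log n}}\right). $$
\end{theorem}

\begin{theorem}\label{thm:upper}
As $n\to\infty$, uniformly for $n\le m\le n\log n$,
$$ \frac{F_{h}(n,m)}{M_{h}(n,m)}\ \le\ 1+O\left(e^{-c\sqrt{\log\log n}}+\Big(\frac{m}{n\log n}\Big)^{1/(2h+2)}\right). $$
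\end{theorem}

Theorem \ref{thm:main} is the case $h=1$, $m=n$ of these two results. In general they give the following.

\begin{corollary}\label{cor:general}
If $n\to\infty$ and $n\le m=o(n\log n)$, then $F_{h}(n,m)\sim M_{h}(n,m)$. In particular,
$$ F_{1}(n,m)\ \sim\ \frac{\sqrt{2}}{e}\sqrt{mn\log n}. $$
\end{corollary}

\begin{remark}
The formula has to break down when $m$ reaches the order $n\log n$. Indeed, $F_{h}(n,m)>m$ always, whereas $M_{h}(n,m)<m$ for $m>(h+1)e^{-2}n\log n$.
\end{remark}

\subsection{A random least common multiple}
The letter $p$ always denotes a prime, and $v_{p}(k)$ is the exponent of $p$ in $k$. Given $y\ge 2$, put
$$ \varphi(r)\ :=\ \frac{1-r}{1+hr}\quad(0\le r\le 1),\qquad r_{d}\ :=\ \frac{\sqrt{d}-1}{\sqrt{y}}\quad(1\le d\le y). $$
Let $z$ be the completely multiplicative function with
\begin{equation}\label{eq:z_def}
z(p)\ :=\
\begin{cases}
\varphi(r_{p}), & \text{if } p\le y,\\
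0, & \text{if } p>y.
\end{cases}
\end{equation}
Form a random set $A_{y}$ by including the prime powers $p^{j}$, $p\le y$, $j\ge 1$, independently with probabilities
$$ \theta_{p,j}\ :=\ 1-\frac{1-z(p)^{j}}{1-z(p)^{j+1}}. $$
These probabilities are summable, so $A_{y}$ is a.s.\ finite. Let $K_{y}:=\LCM(A_{y})$, where $\LCM(\varnothing)=1$.

\begin{proposition}\label{prop:lcm}
The sum $Z:=\sum_{k\ge 1}z(k)$ is finite, and $\P\{K_{y}=k\}=z(k)/Z$ for all $k\in\N$. With $c_{0}$ as in \eqref{eq:PNT} below,
$$ \E\log K_{y}\ =\ \frac{y}{h+1}\left(1+O\left(e^{-\frac{c_{0}}{2}\sqrt{\log y}}\right)\right),\qquad\Var[\log K_{y}]\ =\ O(y\log^{2}y). $$
\end{proposition}

\begin{remark}
Several ingredients of our proofs are due to Erd\H{o}s and Pomerance \cite{ErdosPomerance:80}. They use the marriage theorem, they multiply the large $k$ by a fixed integer and the other $k$ by primes, and they find the obstruction among integers without large prime factors. Their lower bound counts all such integers with equal weight. We weight them by the law of $K_{y}$, under which a small prime $p$ has an exponent of order $\sqrt{y/p}$, and this removes the factor $\sqrt{\log\log n}$. In the upper bound, the new point is that the size of the prime by which $k$ is multiplied depends on the factorization of $k$. Within one group of primes we use the familiar weights behind the normalized matching property of multisets; see \cite{Anderson:87} for background.
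\end{remark}

\section{Preliminaries}

Besides Hall's marriage theorem \cite{Hall:35}, the only tool we import is the prime number theorem in the form
\begin{equation}\label{eq:PNT}
\vartheta(x)\ :=\ \sum_{p\le x}\log p\ =\ x+O\left(xe^{-c_{0}\sqrt{\log x}}\right),\qquad x\ge 2,
\end{equation}
where $c_{0}>0$ is absolute; see \cite[Thm.~6.9]{MV:07}. Throughout the proofs $n$ is large, $n\le m\le n\log n$, and
\begin{equation}\label{eq:notation}
L:=\log n,\qquad\mu:=\frac{m}{n}\in[1,L],\qquad\alpha:=\frac{h}{h+1},\qquad\delta:=e^{-\frac{c_{0}}{7}\sqrt{\log L}}.
\end{equation}
Note that $1/\delta=L^{o(1)}$ and $\delta\log L=O(e^{-c\sqrt{\log\log n}})$. In this notation,
\begin{equation}\label{eq:M}
\frac{M_{h}(n,m)}{n}\ =\ \mu^{1-\alpha}\left(\frac{(h+1)L}{e^{2}}\right)^{\alpha}.
\end{equation}

The first lemma transfers a system of distinct multiples from $n$ to all smaller scales. It will allow us to average over the scale.

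\begin{lemma}\label{lem:scaling}
Let $T:=F_{h}(n,m)/n$. For every real $x\in(0,n]$ there are distinct integers $b_{k,i}$, $1\le k\le x$, $i\in[h]$, such that
$$ k\mid b_{k,i}\qquad\text{and}\qquad\mu x\ <\ b_{k,i}\ \le\ T\left(1+\frac{2x}{n}\right)x. $$
\end{lemma}

\begin{proof}
Take $a_{k,i}\in(\mu n,Tn]$ as in the definition of $F_{h}(n,m)$, and let $q:=\lfloor n/x\rfloor$. If $k\le x$, then $qk\le n$. The numbers $b_{k,i}:=a_{qk,i}/q$ are distinct integers in $(\mu n/q,Tn/q]$, and $k\mid b_{k,i}$. Finally, $x\le n/q<x(1+1/q)$ and $q\ge n/(2x)$.
\end{proof}

The second lemma reduces the upper bound to the construction of a fractional matching.

\begin{lemma}\label{lem:hall}
Let $I,J\subset\N$ be finite. Suppose that $\omega:I\times J\to[0,\infty)$ satisfies $\omega(k,a)=0$ unless $k\mid a$, and that
$$ \sum_{a\in J}\omega(k,a)\ =\ h\quad(k\in I),\qquad\sum_{k\in I}\omega(k,a)\ \le\ 1\quad(a\in J). $$
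Then there are distinct $a_{k,i}\in J$, $k\in I$, $i\in[h]$, with $k\mid a_{k,i}$.
\end{lemma}

\begin{proof}
For $I'\subset I$, let $J'$ consist of the elements of $J$ having a divisor in $I'$. Then $h|I'|=\sum_{k\in I'}\sum_{a\in J'}\omega(k,a)\le|J'|$. This is Hall's condition for the bipartite graph in which each $k\in I$ is replaced by $h$ copies.
\end{proof}

\section{Proof of Proposition \ref{prop:lcm}}

The exponent $v_{p}(K_{y})$ depends only on which powers of $p$ belong to $A_{y}$. Hence the summands in
$$ \log K_{y}\ =\ \sum_{p\le y}v_{p}(K_{y})\log p $$
are independent. Since $0<z(p)<1$ for $p\le y$, a telescoping product gives
$$ \P\{v_{p}(K_{y})<j\}\ =\ \prod_{i\ge j}(1-\theta_{p,i})\ =\ 1-z(p)^{j},\qquad j\ge 1. $$
The exponents are therefore geometric, and $\P\{K_{y}=k\}=z(k)\prod_{p\le y}(1-z(p))$. This proves the first assertion. Moreover,
\begin{gather*}
\E\,v_{p}(K_{y})\ =\ \frac{z(p)}{1-z(p)}\ =\ \frac{1}{h+1}\left(\frac{1}{r_{p}}-1\right),\\
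\Var[v_{p}(K_{y})]\ =\ \frac{z(p)}{(1-z(p))^{2}}\ =\ \frac{(1-r_{p})(1+hr_{p})}{(h+1)^{2}r_{p}^{2}}\ =\ O\left(\frac{y}{p}\right).
\end{gather*}
Summing over $p\le y$, we obtain
\begin{gather*}
\E\log K_{y}\ =\ \frac{1}{h+1}\Bigg(\sqrt{y}\sum_{p\le y}\frac{\log p}{\sqrt{p}-1}-\vartheta(y)\Bigg),\\
\Var[\log K_{y}]\ =\ O\Bigg(y\log y\sum_{p\le y}\frac{\log p}{p}\Bigg).
\end{gather*}
Both estimates now follow from \eqref{eq:PNT} and Lemma \ref{lem:prime_sums} in the Appendix.\qed

\section{Proof of Theorem \ref{thm:lower}}

Set
$$ y\ :=\ (h+1)(1-\delta)L. $$
In Steps 1 and 2 we construct a weight which cannot decrease when an integer is replaced by one of its assigned multiples. In Step 3 we sum this weight and average over the scale. Step 4 completes the proof by means of Proposition \ref{prop:lcm}.

\vspace{.2cm}
{\sc Step 1.} We claim that
\begin{equation}\label{eq:z_lower}
z(d)\ \ge\ \varphi\big(\sqrt{d/y}\big)\qquad\text{for all integers }1\le d\le y.
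\end{equation}
If $d=d_{1}d_{2}\le y$, then $r_{d}=r_{d_{1}}+r_{d_{2}}+\sqrt{y}\,r_{d_{1}}r_{d_{2}}$. As $\sqrt{y}\ge h$ for large $n$, this gives
$$ (1-r_{d_{1}})(1-r_{d_{2}})\ \ge\ 1-r_{d},\qquad(1+hr_{d_{1}})(1+hr_{d_{2}})\ \le\ 1+hr_{d}. $$
Hence $\varphi(r_{d_{1}})\varphi(r_{d_{2}})\ge\varphi(r_{d})$, and induction on the number of prime factors shows that $z(d)\ge\varphi(r_{d})$. Since $\varphi$ is decreasing and $r_{d}\le\sqrt{d/y}$, the claim follows.

\vspace{.2cm}
{\sc Step 2.} For $\sigma,\tau\in(0,1]$, define
$$ s(\sigma)\ :=\ \Big(\frac{y}{\mu}\Big)^{1-\alpha}\big(\sigma e^{h\sigma}\big)^{2(1-\alpha)},\qquad t(\tau)\ :=\ \mu^{1-\alpha}y^{\alpha}\big(\tau e^{-\tau}\big)^{2\alpha}. $$
Both functions are continuous and strictly increasing, and they tend to $0$ at $0$. Since $h(1-\alpha)=\alpha$, we have $s(1)t(1)=y$. Define $G_{-}$ on $(0,\infty)$ and $G_{+}$ on $(0,t(1)]$ by
$$ G_{-}(s(\sigma)):=1-\sigma,\qquad G_{-}:=0\ \text{ on }(s(1),\infty),\qquad G_{+}(t(\tau)):=1+h\tau. $$
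We show that for every $x>0$ and all positive integers $k\mid b$ with $b\le t(1)x$,
\begin{equation}\label{eq:monotone}
z(k)\,G_{-}(x/k)\ \le\ z(b)\,G_{+}(b/x).
\end{equation}

There is nothing to prove if $x/k>s(1)$. Otherwise write $x/k=s(\sigma)$ and $b/x=t(\tau)$. The integer $d:=b/k$ equals $s(\sigma)t(\tau)$, so $d\le y$. By the weighted inequality of arithmetic and geometric means, and because $e^{u}\le 1/(1-u)$ for $u<1$,
$$ \sqrt{d/y}\ =\ \sigma^{1-\alpha}\tau^{\alpha}e^{\alpha(\sigma-\tau)}\ \le\ \frac{(1-\alpha)\sigma+\alpha\tau}{1-\alpha(\sigma-\tau)}\ =\ \frac{\sigma+h\tau}{h+1-h\sigma+h\tau}\ =:\ r. $$
Here $r\le 1$, and substitution shows that $\varphi(r)=(1-\sigma)/(1+h\tau)$. By \eqref{eq:z_lower},
$$ z(d)\,(1+h\tau)\ \ge\ 1-\sigma. $$
Multiplying by $z(k)$ yields \eqref{eq:monotone}.

\vspace{.2cm}
{\sc Step 3.} Put
$$ X\ :=\ \frac{n}{L},\qquad T'\ :=\ \left(1+\frac{2}{L}\right)\frac{F_{h}(n,m)}{n}. $$
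By \eqref{eq:M}, we have $t(1)=(1-\delta)^{\alpha}M_{h}(n,m)/n$. The theorem will thus follow from
\begin{equation}\label{eq:lower_goal}
\log\frac{t(1)}{T'}\ \le\ O(\delta).
\end{equation}
We may assume that $T'<t(1)$. Note also that $T'>\mu$.

For $0<x\le X$, apply \eqref{eq:monotone} to the multiples $b_{k,i}\in(\mu x,T'x]$ provided by Lemma \ref{lem:scaling}. As these are distinct, summation over $k$ and $i$ gives
$$ h\sum_{k\le x}z(k)\,G_{-}(x/k)\ \le\ \sum_{\mu x<b\le T'x}z(b)\,G_{+}(b/x). $$
Integrate this over $(0,X]$ with respect to ${\rm d}x/x$ and divide by $Z$. On the left keep only the integers $k\le X/s(1)$, and on the right extend the integral to all $x>0$. All terms are nonnegative, so Proposition \ref{prop:lcm} gives
\begin{equation}\label{eq:averaged}
\P\left\{K_{y}\le\frac{X}{s(1)}\right\}\,\mathcal{I}\ \le\ \int_{\mu}^{T'}G_{+}(t)\,\frac{{\rm d}t}{t},\qquad\text{where}\quad\mathcal{I}\ :=\ h\int_{1}^{s(1)}G_{-}(s)\,\frac{{\rm d}s}{s}.
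\end{equation}

\vspace{.2cm}
{\sc Step 4.} We compare the two integrals in \eqref{eq:averaged}. The inequality $\mu<t(1)$ means that $\sqrt{\mu/y}<1/e$. Hence there are $\sigma_{0},\tau_{0}\in(0,1)$ with
$$ \sigma_{0}e^{h\sigma_{0}}\ =\ \tau_{0}e^{-\tau_{0}}\ =\ \sqrt{\mu/y}. $$
They satisfy $s(\sigma_{0})=1$, $t(\tau_{0})=\mu$ and $e^{-h}y^{-1/2}\le\sigma_{0}<\tau_{0}$. From
$$ h\,\frac{s'(\sigma)}{s(\sigma)}\ =\ 2\alpha\,\frac{1+h\sigma}{\sigma},\qquad\frac{t'(\tau)}{t(\tau)}\ =\ 2\alpha\,\frac{1-\tau}{\tau} $$
we get
\begin{gather*}
\mathcal{I}\ =\ 2\alpha\int_{\sigma_{0}}^{1}(1-\sigma)(1+h\sigma)\,\frac{{\rm d}\sigma}{\sigma}\ =\ O(\log L),\\
\int_{\mu}^{t(1)}G_{+}(t)\,\frac{{\rm d}t}{t}\ =\ 2\alpha\int_{\tau_{0}}^{1}(1-\tau)(1+h\tau)\,\frac{{\rm d}\tau}{\tau}\ \le\ \mathcal{I}.
\end{gather*}
Since $G_{+}\ge 1$, the integral of $G_{+}$ in \eqref{eq:averaged} is at most $\mathcal{I}-\log(t(1)/T')$. Consequently,
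\begin{equation}\label{eq:deficit}
\log\frac{t(1)}{T'}\ \le\ \mathcal{I}\cdot\P\left\{K_{y}>\frac{X}{s(1)}\right\}.
\end{equation}

Now $\log(X/s(1))=L-O(\log L)$. As $y\ge L$, Proposition \ref{prop:lcm} gives $\E\log K_{y}=(1-\delta+O(\delta^{3}))L$. For large $n$ the first quantity exceeds the second by at least $\delta L/2$, and Chebyshev's inequality yields
$$ \P\left\{K_{y}>\frac{X}{s(1)}\right\}\ \le\ \frac{4\Var[\log K_{y}]}{\delta^{2}L^{2}}\ =\ O\left(\frac{\log^{2}L}{\delta^{2}L}\right). $$
The right-hand side of \eqref{eq:deficit} is therefore at most $L^{-1+o(1)}$. This proves \eqref{eq:lower_goal} and with it Theorem \ref{thm:lower}.\qed

\section{Proof of Theorem \ref{thm:upper}}

In Step 1 we deal with the largest $k$ directly, after which small primes are no longer needed. Step 2 defines a fractional matching for the remaining $k$. Step 3 checks that no integer receives total weight above $1$, and Step 4 bounds the largest integer that receives any weight.

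\vspace{.2cm}
{\sc Step 1.} Define the positive integers
$$ S\ :=\ \big\lfloor(L/\mu)^{1/(2h+2)}\big\rfloor,\qquad Q\ :=\ \lceil\mu S\rceil,\qquad R\ :=\ QS^{h-1}. $$
We have $\mu S^{h+1}\le RS\le 2\mu S^{h+1}$, and hence, for large $n$,
\begin{equation}\label{eq:RS}
L^{1/3}\ \le\ 2^{-h-1}\sqrt{\mu L}\ \le\ RS\ \le\ 2\sqrt{\mu L}.
\end{equation}
For $n/S<k\le n$ and $i\in[h]$, put $a_{k,i}:=QS^{i-1}k$. This number lies in $(QS^{i-2}n,\,QS^{i-1}n]$. These $h$ intervals are disjoint and contained in $(m,Rn]$, so the $a_{k,i}$ are distinct. As $Rn\ge m$, it remains to find multiples larger than $Rn$ for the integers $k\le n/S$.

\vspace{.2cm}
{\sc Step 2.} Let $\eta:=\delta^{2}$ and $\lambda:=1+5\delta$. For large $n$ we have $\lambda\alpha<1$. For $j\ge 0$, put
$$ P_{j}\ :=\ RS\,e^{(j+1)\eta},\qquad\mathcal{P}_{j}\ :=\ \{p:P_{j}<p\le P_{j+1}\},\qquad\pi_{j}\ :=\ |\mathcal{P}_{j}|. $$
By \eqref{eq:RS} and Lemma \ref{lem:blocks} in the Appendix,
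\begin{equation}\label{eq:pi_j}
\pi_{j}\ \ge\ (1-\delta)\,\frac{\eta P_{j}}{\log P_{j}}\ \ge\ \frac{h+1}{\delta}\qquad\text{for all }j\ge 0.
\end{equation}

To an arbitrary $k\in\N$ we attach the numbers
\begin{gather*}
\Omega_{j}(k)\ :=\ \sum_{p\in\mathcal{P}_{j}}v_{p}(k),\qquad\gamma_{j}(k)\ :=\ \frac{h\,\Omega_{j}(k)}{\pi_{j}+(h+1)\Omega_{j}(k)}\ \in\ [0,\alpha),\\
w_{j}(k)\ :=\ \log R+\eta+\lambda\eta\sum_{0\le i<j}\gamma_{i}(k),\qquad u_{j}(k)\ :=\ \log P_{j}-w_{j}(k).
\end{gather*}
Roughly speaking, $k$ will be multiplied by a prime from $\mathcal{P}_{j}$ when $\log(n/k)$ is close to $u_{j}(k)$, and the product is then close to $ne^{w_{j}(k)}$. We have $u_{0}(k)=\log S$ and
\begin{gather}
0\ \le\ w_{j+1}(k)-w_{j}(k)\ =\ \lambda\eta\gamma_{j}(k)\ \le\ \eta,\label{eq:w_steps}\\
\eta(1-\lambda\alpha)\ \le\ u_{j+1}(k)-u_{j}(k)\ \le\ \eta(1-\gamma_{j}(k))\ =\ \frac{\eta\,(\pi_{j}+\Omega_{j}(k))}{\pi_{j}+(h+1)\Omega_{j}(k)}.\label{eq:u_steps}
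\end{gather}
In particular, the intervals $[u_{j}(k),u_{j+1}(k))$, $j\ge 0$, partition $[\log S,\infty)$.

For $k\le n/S$, let $\ell_{j}(k)$ be the length of
$$ \big[\log(n/k),\ \log(n/k)+\delta\big]\ \cap\ \big[u_{j}(k),\ u_{j+1}(k)\big), $$
so that $\sum_{j}\ell_{j}(k)=\delta$. Define
\begin{equation}\label{eq:omega}
\omega(k,kp)\ :=\ h\,\frac{\ell_{j}(k)}{\delta}\cdot\frac{1+v_{p}(k)}{\pi_{j}+\Omega_{j}(k)}\qquad(p\in\mathcal{P}_{j},\ j\ge 0),
\end{equation}
and put $\omega(k,a):=0$ for all other pairs $(k,a)$. The last fraction in \eqref{eq:omega} sums to $1$ over $p\in\mathcal{P}_{j}$. Therefore
\begin{equation}\label{eq:row}
\sum_{a}\omega(k,a)\ =\ h\qquad\text{for all }k\le n/S.
\end{equation}

Suppose that $a=kp$ with $p\in\mathcal{P}_{j}$ and $\omega(k,a)>0$. Then $\ell_{j}(k)>0$, whence
$$ u_{j}(k)-\delta\ <\ \log(n/k)\ <\ u_{j}(k)+\eta. $$
Since $\log(a/n)=\log p-\log(n/k)$ and $\log P_{j}<\log p\le\log P_{j}+\eta$, it follows that
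\begin{equation}\label{eq:location}
w_{j}(k)-\eta\ <\ \log(a/n)\ <\ w_{j}(k)+\eta+\delta.
\end{equation}
In particular, $a>Rn$. Moreover, $w_{j}$ involves only the groups $\mathcal{P}_{i}$ with $i<j$, so
\begin{equation}\label{eq:invariance}
w_{j}(k)\ =\ w_{j}(a).
\end{equation}

\vspace{.2cm}
{\sc Step 3.} Fix $a\in\N$. We show that
\begin{equation}\label{eq:column}
\sum_{k}\omega(k,a)\ \le\ 1.
\end{equation}
Let $\mathcal{J}$ be the set of indices $j$ such that $\omega(a/p,a)>0$ for some $p\in\mathcal{P}_{j}$ dividing $a$. For such $p$ and $k=a/p$, we have $1+v_{p}(k)=v_{p}(a)$ and $\Omega_{j}(k)=\Omega_{j}(a)-1$. Bounding $\ell_{j}(k)$ by the right-hand side of \eqref{eq:u_steps}, we obtain
$$ \omega(a/p,a)\ \le\ \frac{\eta}{\delta}\cdot\frac{h\,v_{p}(a)}{\pi_{j}+(h+1)(\Omega_{j}(a)-1)}. $$
Now sum over $p$ and use \eqref{eq:pi_j} and \eqref{eq:w_steps}. For $j\in\mathcal{J}$, this gives
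$$ \sum_{p\in\mathcal{P}_{j},\,p\mid a}\omega(a/p,a)\ \le\ \frac{\eta}{\delta}\left(1+\frac{h+1}{\pi_{j}}\right)\gamma_{j}(a)\ \le\ \frac{1+\delta}{\lambda\delta}\,\big(w_{j+1}(a)-w_{j}(a)\big). $$
The intervals $[w_{j}(a),w_{j+1}(a))$ are pairwise disjoint. By \eqref{eq:w_steps}, \eqref{eq:location} and \eqref{eq:invariance}, those with $j\in\mathcal{J}$ lie in
$$ \big(\log(a/n)-\eta-\delta,\ \log(a/n)+2\eta\big). $$
Their total length is thus at most $\delta+3\eta=\delta(1+3\delta)$. Hence
$$ \sum_{k}\omega(k,a)\ \le\ \frac{(1+\delta)(1+3\delta)}{1+5\delta}, $$
which is at most $1$ as soon as $\delta\le 1/3$.

\vspace{.2cm}
{\sc Step 4.} In view of \eqref{eq:location}, we need a bound for $\sum_{j}\gamma_{j}(k)$ that holds for all $k\le n$. It rests on the inequality
\begin{equation}\label{eq:tangent}
\frac{V}{1+V}\ \le\ \rho^{2}V+\big((1-\rho)^{+}\big)^{2}\qquad(V\ge 0,\ \rho>0).
\end{equation}
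This is clear for $\rho\ge 1$. For $\rho<1$, the right-hand side exceeds the left by $(\rho(1+V)-1)^{2}/(1+V)$.

Fix $k\le n$ and put
$$ V_{j}\ :=\ \frac{(h+1)\Omega_{j}(k)}{\pi_{j}},\qquad\rho_{j}\ :=\ \sqrt{\frac{P_{j}}{(h+1)L}},\qquad\rho_{*}\ :=\ \sqrt{\frac{RS}{(h+1)L}}. $$
Then $\gamma_{j}(k)=\alpha V_{j}/(1+V_{j})$ and $\rho_{j}=\rho_{*}e^{(j+1)\eta/2}$. By \eqref{eq:RS}, we have $\rho_{*}\le(\mu/L)^{1/4}\le 1$.

The identity $\log k=\sum_{p}v_{p}(k)\log p$ and \eqref{eq:pi_j} give
$$ \eta\sum_{j\ge 0}\rho_{j}^{2}V_{j}\ =\ \frac{1}{L}\sum_{j\ge 0}\frac{\eta P_{j}}{\pi_{j}}\,\Omega_{j}(k)\ \le\ \frac{1}{(1-\delta)L}\sum_{j\ge 0}\Omega_{j}(k)\log P_{j}\ \le\ \frac{1}{1-\delta}. $$
The last term in \eqref{eq:tangent} is nonincreasing in $\rho$, so comparison with an integral shows that
$$ \eta\sum_{j\ge 0}\big((1-\rho_{j})^{+}\big)^{2}\ \le\ 2\int_{\rho_{*}}^{1}(1-\rho)^{2}\,\frac{{\rm d}\rho}{\rho}\ \le\ \log\frac{(h+1)L}{RS}-3+4\rho_{*}. $$
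Inserting both bounds into \eqref{eq:tangent} and using $1/(1-\delta)\le 1+2\delta$, we find
$$ 0\ \le\ \eta\sum_{j\ge 0}\gamma_{j}(k)\ \le\ \alpha\left(\log\frac{(h+1)L}{e^{2}RS}+4\rho_{*}+2\delta\right)\ =:\ \Gamma. $$

By \eqref{eq:location}, all $a$ with $\omega(k,a)>0$ for some $k$ lie in $(Rn,\,Rn\,e^{\lambda\Gamma+2\eta+\delta}]$. In view of \eqref{eq:row} and \eqref{eq:column}, Lemma \ref{lem:hall} supplies distinct multiples in this interval, $h$ for each $k\le n/S$. Together with Step 1 and $\Gamma=O(\log L)$, this proves
$$ \frac{F_{h}(n,m)}{n}\ \le\ R\,e^{\lambda\Gamma+2\eta+\delta}\ =\ R^{1-\alpha}S^{-\alpha}\left(\frac{(h+1)L}{e^{2}}\right)^{\alpha}\big(1+O(\delta\log L+\rho_{*})\big). $$
Finally,
$$ R^{1-\alpha}S^{-\alpha}\ =\ (Q/S)^{1-\alpha}\ \le\ \mu^{1-\alpha}(1+1/S), $$
and both $1/S$ and $\rho_{*}$ are $O((\mu/L)^{1/(2h+2)})$. Comparison with \eqref{eq:M} finishes the proof of Theorem \ref{thm:upper}.\qed

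\section{Appendix}

Here we prove the two consequences of \eqref{eq:PNT} that were used above.

\begin{lemma}\label{lem:prime_sums}
For $y\ge 2$,
$$ \sum_{p\le y}\frac{\log p}{p}\ =\ O(\log y),\qquad\sum_{p\le y}\frac{\log p}{\sqrt{p}-1}\ =\ 2\sqrt{y}+O\left(\sqrt{y}\,e^{-\frac{c_{0}}{2}\sqrt{\log y}}\right). $$
\end{lemma}

\begin{proof}
The first estimate follows from $\vartheta(x)=O(x)$ by partial summation. Since $1/(\sqrt{p}-1)=1/\sqrt{p}+O(1/p)$, the second sum differs by $O(\log y)$ from
$$ \sum_{p\le y}\frac{\log p}{\sqrt{p}}\ =\ \frac{\vartheta(y)}{\sqrt{y}}+\frac{1}{2}\int_{1}^{y}\frac{\vartheta(x)}{x^{3/2}}\,{\rm d}x. $$
The range $x\le\sqrt{y}$ contributes $O(y^{1/4})$ to the integral. For $\sqrt{y}\le x\le y$, we have $\vartheta(x)=x+O(xe^{-\frac{c_{0}}{2}\sqrt{\log y}})$ by \eqref{eq:PNT}. Substituting this gives the result.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $L$ and $\delta$ be as in \eqref{eq:notation}, and let $\eta=\delta^{2}$. If $n$ is large enough, then for every real $P\ge L^{1/3}$,
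$$ \big|\{p:P<p\le Pe^{\eta}\}\big|\ \ge\ (1-\delta)\,\frac{\eta P}{\log P}\ \ge\ \frac{h+1}{\delta}. $$
\end{lemma}

\begin{proof}
As $7/\sqrt{3}>4$, formula \eqref{eq:PNT} gives $\vartheta(x)=x+O(\delta^{4}x)$ for $x\ge L^{1/3}$. The number of primes in question is therefore at least
$$ \frac{\vartheta(Pe^{\eta})-\vartheta(P)}{\log P+\eta}\ \ge\ \frac{\eta P-O(\delta^{4}P)}{(1+\eta)\log P}\ \ge\ \big(1-O(\delta^{2})\big)\frac{\eta P}{\log P}. $$
This proves the first inequality. The second holds because $P/\log P\ge L^{1/4}$ for large $n$, while $1/\delta=L^{o(1)}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AKM:19}
G.~Alsmeyer, Z.~Kabluchko and A.~Marynych, \emph{Limit theorems for the least common multiple of a random set of integers}, Trans. Amer. Math. Soc. \textbf{372} (2019), 4585--4603; arXiv:1801.08934.

\bibitem{Anderson:87}
I.~Anderson, \emph{Combinatorics of finite sets}, Oxford University Press, 1987.

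\bibitem{Bloom}
T.~F. Bloom, \emph{Erd\H{o}s problems}, Problem 710, \texttt{https://www.erdosproblems.com/710}.

\bibitem{vanDoorn:26}
W.~van Doorn, \emph{On the length of an interval that contains distinct multiples of the first $n$ positive integers}, Integers \textbf{26} (2026).

\bibitem{Erdos:92}
P.~Erd\H{o}s, \emph{Some of my forgotten problems in number theory}, Hardy-Ramanujan J. \textbf{15} (1992), 34--50.

\bibitem{ErdosPomerance:80}
P.~Erd\H{o}s and C.~Pomerance, \emph{Matching the natural numbers up to $n$ with distinct multiples in another interval}, Nederl. Akad. Wetensch. Indag. Math. \textbf{42} (1980), 147--161.

\bibitem{Hall:35}
P.~Hall, \emph{On representatives of subsets}, J. London Math. Soc. \textbf{10} (1935), 26--30.

\bibitem{MV:07}
H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge Studies in Advanced Mathematics, vol.~97, Cambridge University Press, 2007.

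\end{thebibliography}

\end{document}
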